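\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\UP}{{\rm UP}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The variational principle for sofic entropy]{A short route to the
variational principle for sofic entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr and Li defined measure and topological entropy for actions of countable
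sofic groups and showed that the two are related by a variational principle. We
give a short self-contained proof of their theorem, starting from the original
definitions and including the independence of both entropies from the choice of
generators. The measure-theoretic part is reduced to one operation, the
composition of a finite model with a fixed unital positive map.
\end{abstract}

\maketitle

\section{Introduction}

Sofic entropy originates in the work of Lewis Bowen \cite{Bow10}, who studied a
measure-preserving action with a generating partition of finite entropy by
counting its models along a sofic approximation sequence $\Sigma$. Kerr and Li
\cite{KL11} removed the hypothesis on partitions, introduced a topological
counterpart, and proved the variational principle
\[
h_\Sigma(X,G)=\sup_{\mu\in M_G(X)}h_{\Sigma,\mu}(X,G)
\]
for continuous actions of a countable sofic group $G$ on a compact metrizable
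space $X$. The left side is defined through homomorphisms on $C(X)$ and the
right side through approximately multiplicative maps on $L^\infty(X,\mu)$, each
with the help of a generating sequence. A full proof must therefore show that
the generators are immaterial, pass between the two algebras and the two kinds
of maps, and finally produce the measures.

The last of these tasks has been shortened several times. Barbieri and
Meyerovitch \cite{BM23} gave a short proof of Chung's extension to pressure
\cite{Chu13}, and Bowen \cite[Sect.\ 7]{Bow23} gave a streamlined proof valid
for locally compact groups. These arguments begin with a formula for measure
entropy that already refers to the topology of $X$. That this formula defines an
invariant of the measure-preserving action is a separate and longer matter. In
\cite{KL11} it rests on a perturbation making the models uniformly bounded on
$L^2$ (Proposition~2.5), a comparison of generators by polynomial estimates
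(Theorem~2.6), and a further perturbation onto the support of the measure
(Proposition~5.4). Later treatments use finite partitions, or approximate a
measure conjugacy and its inverse by continuous or almost Lipschitz maps; see
\cite{Ker13,KL16,Aus16,Hay18,Bow20,Bow23}.

Our purpose is to give a proof of the whole theorem in which this part is also
short. Suppose that $A$ and $B$ are two algebras with dense images in
$L^2(X,\mu)$. We choose a unital positive map $E:B\to A$ which is close to the
identity in $L^2$ on finitely many elements, and send a model $\varphi$ of $A$
to the model $\varphi\circ E$ of $B$. Good models are nearly isometric on any
elements prescribed in advance, and so the errors of $\varphi\circ E$ converge
to those of $E$. No uniform $L^2$ bound is required, the new model needs no
correction, and $E$ need not have an approximate inverse. Since $A$ and $B$ are
not assumed to embed in $L^\infty(X,\mu)$, this one argument handles the change
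of generators, the change of topological model, and measures without full
support.

In Section~\ref{S-models} we attach entropies to a commutative $C^*$-algebra
with a $G$-action and show that they can be computed from generators.
Section~\ref{S-measure} carries out the argument just described and identifies
the measure entropy of Kerr and Li. In Section~\ref{S-top} we identify their
topological entropy, using a variance identity to replace positive maps by
homomorphisms. The variational principle then follows in
Section~\ref{S-variational} from a finite cover of the space of measures. No
result on sofic entropy is assumed. The comparison with Bowen's original
invariant and the computation for algebraic actions in \cite{KL11} are not
needed for the theorem and are not treated here.

Several ingredients have earlier sources. The generator-free form of our
definition follows the pattern of Kerr \cite{Ker13} and of Voiculescu's
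microstates for one family in the presence of another \cite{Voi96}. The map $E$
is a variant of the usual partition of unity construction showing that
commutative $C^*$-algebras are nuclear \cite[Sect.\ 2.4]{BO08}. A related
non-unital map and a form of the near isometry both occur inside the proof of
\cite[Prop.\ 2.5]{KL11}, where they serve to obtain the $L^2$ bound that we
avoid. The variance argument condenses \cite[Lemma 3.3]{KL11}. The final
covering argument is not new: it is the standard upper bound for compact sets in
large deviation theory \cite[Sect.\ 4.1]{DZ98}, and the closest versions we know
are \cite[Sect.\ 7]{Bow23} and, for von Neumann algebras,
\cite[Prop.\ 4.6]{Jek23}. What we contribute is the direct use of
$\varphi\circ E$ and the resulting path from the definitions to the theorem.

It remains to fix notation. We write $\zeta$ for the uniform probability measure
on $\{1,\dots,d\}$ and for the corresponding state on $\Cb^d$, and we set
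$\|f\|_2=\zeta(|f|^2)^{1/2}$. We fix a countable group $G$ and a sofic
approximation sequence $\Sigma=\{\sigma_i:G\to\Sym(d_i)\}_{i=1}^\infty$. Thus
$d_i\to\infty$,
\[
\lim_{i\to\infty}\zeta(\{v:\sigma_{i,st}(v)=\sigma_{i,s}\sigma_{i,t}(v)\})=1
\qquad(s,t\in G),
\]
and $\Sigma$ is asymptotically free, although we will not use freeness. A
permutation $\sigma$ acts on $\Cb^d$ by $f\mapsto f\circ\sigma^{-1}$. An action
of $G$ on a space induces the action $\alpha_s(f)(x)=f(s^{-1}x)$ on functions.
An unadorned norm is the $C^*$-norm. Unital positive linear maps between
commutative $C^*$-algebras are contractive and preserve adjoints. For a
pseudometric space $(Y,\rho)$, the largest cardinality of a subset with pairwise
distances greater than $\eps$ is denoted by $N_\eps(Y,\rho)$. By convention
$\log 0=\sup\emptyset=-\infty$.

\section{Models and their entropy}\label{S-models}

In this section $A$ is a {\it $G$-algebra}, meaning a unital commutative
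$C^*$-algebra with an action $\alpha$ of $G$ by automorphisms.

A {\it model} of $A$ consists of an index $i$, called its {\it level}, and a
unital positive linear map $\varphi:A\to\Cb^{d_i}$. We denote it simply by
$\varphi$ and abbreviate $\sigma_{i,s}$ to $\sigma_s$. Models of the same level
are compared using the pseudometrics
\[
\rho_P(\varphi,\psi)=\max_{p\in P}\|\varphi(p)-\psi(p)\|_2,\qquad
\rho_\cS(\varphi,\psi)=\sum_{n=1}^\infty 2^{-n}\|\varphi(p_n)-\psi(p_n)\|_2,
\]
where $P\subseteq A$ is a nonempty finite set and $\cS=\{p_n\}_{n=1}^\infty$ is
a sequence in the unit ball of $A$. If $W$ is a set of models and $W_i$ is its
part of level $i$, we put
\[
\gamma_\eps(W,\rho)=\limsup_{i\to\infty}\frac1{d_i}\log N_\eps(W_i,\rho).
\]
Since $N_\eps$ is subadditive under unions and $d_i\to\infty$,
\begin{equation}\label{E-max}
\gamma_\eps(W\cup V,\rho)=\max\big(\gamma_\eps(W,\rho),\gamma_\eps(V,\rho)\big).
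\end{equation}
Next let $V$ be a set of models of a $G$-algebra $B$, let $p\mapsto p'$ be a map
from $P$ onto a set $P'\subseteq B$, and let $\Gamma:W\to V$ preserve levels. By
the triangle inequality,
\begin{equation}\label{E-transfer}
\begin{gathered}
\text{if }\|\Gamma(\varphi)(p')-\varphi(p)\|_2<\eps/4
\text{ for all }\varphi\in W\text{ and }p\in P,\\
\text{then }\gamma_\eps(W,\rho_P)\le\gamma_{\eps/2}(V,\rho_{P'}).
\end{gathered}
\end{equation}

We use filters to express that models become arbitrarily good. A filter is a
nonempty collection of sets closed under supersets and finite intersections, and
we allow it to contain the empty set. A quantity $u$ tends to $c$ along $\cF$ if
$\{|u-c|<\delta\}\in\cF$ for every $\delta>0$. For quantities with values in
$\Cb^{d_i}$ we write $u\approx u'$ if $\|u-u'\|_2\to0$. The entropy of a filter
$\cF$ on the set of models of $A$ is
\[
h(\cF)=\sup_{P,\eps}\,\inf_{W\in\cF}\gamma_\eps(W,\rho_P),
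\]
with $P$ ranging over the nonempty finite subsets of $A$ and $\eps$ over the
positive numbers. Enlarging $\cF$ cannot increase $h(\cF)$.

\begin{definition}
Let $\cF_A$ be the smallest filter along which, for all $a,b\in A$ and $s\in G$,
\begin{enumerate}
\item[(M1)] $1/i\to0$,
\item[(M2)] $\varphi(ab)\approx\varphi(a)\varphi(b)$,
\item[(M3)] $\varphi(\alpha_s(a))\approx\sigma_s\varphi(a)$.
\end{enumerate}
For a state $\mu$ on $A$, let $\cF_{A,\mu}$ be the smallest filter along which
these hold together with
\begin{enumerate}
\item[(M4)] $\zeta(\varphi(a))\to\mu(a)$ for all $a\in A$.
\end{enumerate}
We set $h(A)=h(\cF_A)$ and $h(A,\mu)=h(\cF_{A,\mu})$.
\end{definition}

Concretely, a set belongs to one of these filters when it contains every model
for which finitely many specified errors are smaller than some $\delta>0$.

\begin{lemma}\label{L-generators}
Let $\cS=\{p_n\}_{n=1}^\infty$ be a sequence of self-adjoint contractions whose
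$G$-translates generate $A$ as a unital $C^*$-algebra. Let $\cF$ be a filter
along which {\rm (M1)} and {\rm (M2)} hold, and {\rm (M3)} holds for $a\in\cS$.
Then {\rm (M3)} holds for all $a\in A$, and
\[
h(\cF)=\sup_{\eps>0}\,\inf_{W\in\cF}\gamma_\eps(W,\rho_\cS).
\]
\end{lemma}

\begin{proof}
If two families $\varphi,\psi$ of models satisfy (M2) along some filter, then
$\{a:\varphi(a)\approx\psi(a)\}$ is a closed unital subalgebra of $A$, because
models are linear contractions. We apply this twice.

First apply it to $\varphi\circ\alpha_s$ and $\sigma_s\circ\varphi$. The
elements $a$ satisfying (M3) for every $s$ thus form a closed unital subalgebra
containing $\cS$. For such an $a$, (M1) and the asymptotic multiplicativity of
$\Sigma$ give
\[
\varphi(\alpha_s(\alpha_t(a)))\approx\sigma_{st}\varphi(a)
\approx\sigma_s\sigma_t\varphi(a)\approx\sigma_s\varphi(\alpha_t(a)).
\]
The subalgebra is therefore $G$-invariant, and so it equals $A$.

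Next consider pairs of models of the same level, with the filter generated by
the sets $\{(\varphi,\psi)\in W\times W:\rho_\cS(\varphi,\psi)\le\eta\}$ for
$W\in\cF$ and $\eta>0$. The subalgebra on which $\varphi(a)\approx\psi(a)$
contains $\cS$ and is $G$-invariant by (M3), so it too equals $A$. Hence for
every $P$ and $\eps$ there are $W_0\in\cF$ and $\eta>0$ such that
$\rho_\cS\le\eta$ implies $\rho_P\le\eps$ on $W_0$. It follows that
$\gamma_\eps(W\cap W_0,\rho_P)\le\gamma_\eta(W,\rho_\cS)$ for all $W\in\cF$,
which bounds $h(\cF)$ by the right side of the formula. The opposite bound holds
because $\rho_\cS\le\rho_{\{p_1,\dots,p_n\}}+2^{1-n}$ for every $n$.
\end{proof}

\section{Measure entropy}\label{S-measure}

Here $G$ acts by measure-preserving transformations on a standard probability
space $(X,\mu)$. We first recall Definitions~2.1 and 2.2 of \cite{KL11}.

Let $\cS=\{p_n\}_{n=1}^\infty$ be a sequence of real-valued functions in the
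unit ball of $L^\infty(X,\mu)$. Given a nonempty finite set $F\subseteq G$,
$m\in\Nb$, and $\delta>0$, let $\UP_\mu(\cS,F,m,\delta,\sigma_i)$ consist of the
unital positive linear maps $\varphi:L^\infty(X,\mu)\to\Cb^{d_i}$ such that
\begin{enumerate}
\item[(i)] $\|\varphi(u_1\cdots u_j)-\varphi(u_1)\cdots\varphi(u_j)\|_2<\delta$,
\item[(ii)] $|\zeta(\varphi(u_1\cdots u_j))-\mu(u_1\cdots u_j)|<\delta$,
\item[(iii)] $\|\varphi(\alpha_s(p_n))-\sigma_s\varphi(p_n)\|_2<\delta$
\end{enumerate}
for all $s\in F$, $1\le j,n\le m$, and
$u_1,\dots,u_j\in\{\alpha_t(p_k):t\in F,\ k\le m\}$. Then
\[
h_{\Sigma,\mu}(\cS)=\sup_{\eps>0}\,\inf_{F,m,\delta}\,\limsup_{i\to\infty}
\frac1{d_i}\log N_\eps(\UP_\mu(\cS,F,m,\delta,\sigma_i),\rho_\cS).
\]
Let $A_\cS$ be the unital $C^*$-algebra generated by the $G$-translates of
$\cS$.

\begin{proposition}\label{P-sequence}
$h_{\Sigma,\mu}(\cS)=h(A_\cS,\mu)$.
\end{proposition}

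\begin{proof}
Conditions (i)--(iii) and $\rho_\cS$ involve only the restriction of $\varphi$
to $A_\cS$. States on $A_\cS$ extend to states on $L^\infty(X,\mu)$, so every
model of $A_\cS$ is such a restriction. We may therefore regard the sets
$\bigcup_{i\ge i_0}\UP_\mu(\cS,F,m,\delta,\sigma_i)$ as sets of models of
$A_\cS$. They form a base for a filter $\cK$. Each of them belongs to
$\cF_{A_\cS,\mu}$, as one sees by iterating (M2).

Conversely, along $\cK$ conditions (i) and (ii) give (M2) and (M4) for products
of translates of elements of $\cS$. By linearity and contractivity they then
hold on all of $A_\cS$. By (iii), Lemma~\ref{L-generators} applies to $\cK$. It
gives (M3), so that $\cK=\cF_{A_\cS,\mu}$, and it gives
$h(\cK)=h_{\Sigma,\mu}(\cS)$.
\end{proof}

Call a $G$-algebra $A$ {\it dense} if it is equipped with an equivariant unital
$^*$-homomorphism $\pi:A\to L^\infty(X,\mu)$ whose range is dense in
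$L^2(X,\mu)$. We do not require $\pi$ to be injective. We write $\mu$ for the
state $\mu\circ\pi$, and we suppress $\pi$ inside $L^2$-norms.

\begin{lemma}\label{L-positive}
Let $A$ be dense, $Q\subseteq L^\infty(X,\mu)$ finite, and $\eta>0$. Then there
is a unital positive linear map $E:L^\infty(X,\mu)\to A$ with
$\|E(f)-f\|_2<\eta$ for all $f\in Q$.
\end{lemma}

\begin{proof}
Partition $X$ into sets $Y_1,\dots,Y_k$ of positive measure so that
$\|f-\sum_j m_j(f)1_{Y_j}\|_2<\eta/2$ for $f\in Q$, where $m_j(f)$ is the mean
of $f$ on $Y_j$. Choose self-adjoint $a_j\in A$ close to $1_{Y_j}$ in $L^2$. Let
$r$ be the nearest point projection of $\Rb^k$ onto the simplex of probability
vectors, and put $(g_1,\dots,g_k)=r(a_1,\dots,a_k)$ by continuous functional
calculus. Then $g_j\ge0$ and $\sum_jg_j=1$. As $r$ is $1$-Lipschitz and fixes
the vertices of the simplex,
\[
\sum_j\|g_j-1_{Y_j}\|_2^2\le\sum_j\|a_j-1_{Y_j}\|_2^2 .
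\]
Thus $E(f)=\sum_jm_j(f)g_j$ has the required properties once the right side is
small enough.
\end{proof}

\begin{proposition}\label{P-dense}
If $A$ and $B$ are dense, then $h(A,\mu)=h(B,\mu)$.
\end{proposition}

\begin{proof}
The hypothesis is symmetric, so we need only prove $h(A,\mu)\le h(B,\mu)$. Along
$\cF_{A,\mu}$ we have, by (M2) and (M4),
\begin{equation}\label{E-isometry}
\|\varphi(a)\|_2^2=\zeta(\varphi(a^*)\varphi(a))\longrightarrow
\mu(a^*a)=\|a\|_2^2\qquad(a\in A).
\end{equation}

Fix a nonempty finite set $P\subseteq A$ and an $\eps>0$. For each $p\in P$
choose $p'\in B$ with $\|p'-p\|_2<\eps/8$, and let $P'$ be the set of these
elements. Let $V\in\cF_{B,\mu}$. There are finite sets $Q\subseteq B$ and
$F\subseteq G$ and a $\delta>0$ such that $V$ contains every model of
sufficiently large level whose errors in (M2)--(M4) are less than $\delta$ for
elements of $Q$ and $F$.

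Given $\eta>0$, Lemma~\ref{L-positive} yields a unital positive linear map
$E:B\to A$ which moves each of the elements $b$, $bc$, $\alpha_s(b)$, and $p'$
by less than $\eta$ in $L^2$, where $b,c\in Q$, $s\in F$, and $p\in P$. Write
$\varphi E$ for the model $\varphi\circ E$ of $B$. By \eqref{E-isometry} and
(M2)--(M4), along $\cF_{A,\mu}$ we have
\begin{align*}
\|\varphi E(bc)-\varphi E(b)\,\varphi E(c)\|_2
 &\to\|E(bc)-E(b)E(c)\|_2\le(1+\|b\|+\|c\|)\eta,\\
\|\varphi E(\alpha_s(b))-\sigma_s\varphi E(b)\|_2
 &\to\|E(\alpha_s(b))-\alpha_s(E(b))\|_2\le2\eta,\\
|\zeta(\varphi E(b))-\mu(b)|
 &\to|\mu(E(b))-\mu(b)|\le\eta,\\
\|\varphi E(p')-\varphi(p)\|_2
 &\to\|E(p')-p\|_2\le\eta+\eps/8 .
\end{align*}
Take $\eta$ so small that the first three bounds are less than $\delta$ and the
last is less than $\eps/4$. Then the set $W$ of all $\varphi$ such that
$\varphi E\in V$ and $\|\varphi E(p')-\varphi(p)\|_2<\eps/4$ for $p\in P$
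belongs to $\cF_{A,\mu}$. By \eqref{E-transfer},
$\gamma_\eps(W,\rho_P)\le\gamma_{\eps/2}(V,\rho_{P'})$. Since $P'$ was chosen
before $V$, we may take the infimum over $V$ to obtain
$\inf_{W\in\cF_{A,\mu}}\gamma_\eps(W,\rho_P)\le h(B,\mu)$, as required.
\end{proof}

The sequence $\cS$ is {\it dynamically generating} if no proper $G$-invariant
von Neumann subalgebra of $L^\infty(X,\mu)$ contains it. In that case the strong
operator closure of $A_\cS$ is $L^\infty(X,\mu)$, and applying operators to the
vector $1$ shows that $A_\cS$ is dense. Propositions~\ref{P-sequence} and
\ref{P-dense} now give the following, which contains \cite[Thm.\ 2.6]{KL11}.

\begin{theorem}\label{T-measure}
For every dynamically generating sequence $\cS$ and every dense $G$-algebra $A$,
one has $h_{\Sigma,\mu}(\cS)=h(A,\mu)$.
\end{theorem}

This common value is by definition the measure entropy $h_{\Sigma,\mu}(X,G)$.
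Taking $A=L^\infty(X,\mu)$ exhibits it as an invariant of measure conjugacy.

\section{Topological entropy}\label{S-top}

From now on $G$ acts continuously on a compact metrizable space $X$, and
$A=C(X)$. Let $\cS=\{p_n\}_{n=1}^\infty$ be a sequence of real-valued functions
in the unit ball of $A$ which is {\it dynamically generating}, now in the sense
that its translates generate $A$ as a unital $C^*$-algebra. Following
Definitions~4.1 and 4.2 of \cite{KL11}, let $\Hom(\cS,F,\delta,\sigma_i)$
consist of the unital homomorphisms $\varphi:A\to\Cb^{d_i}$ with
$\rho_\cS(\varphi\circ\alpha_s,\sigma_s\circ\varphi)<\delta$ for all $s$ in the
nonempty finite set $F\subseteq G$, and put
\[
h_\Sigma(\cS)=\sup_{\eps>0}\,\inf_{F,\delta}\,\limsup_{i\to\infty}
\frac1{d_i}\log N_\eps(\Hom(\cS,F,\delta,\sigma_i),\rho_\cS).
\]

\begin{theorem}\label{T-top}
For every dynamically generating sequence $\cS$, one has $h_\Sigma(\cS)=h(A)$.
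\end{theorem}

\begin{proof}
The sets $\bigcup_{i\ge i_0}\Hom(\cS,F,\delta,\sigma_i)$ form a base for a
filter $\cH$ on the models of $A$. Lemma~\ref{L-generators} shows that
$\cH\supseteq\cF_A$ and that $h_\Sigma(\cS)=h(\cH)$. Hence
$h_\Sigma(\cS)\le h(A)$.

For the other inequality, fix a dense sequence $\{a_n\}_{n=1}^\infty$ in the
unit ball of $C_\Rb(X)$. Given a model $\varphi$ and $v\in\{1,\dots,d_i\}$, let
$\nu_v$ be the probability measure on $X$ representing the state
$a\mapsto\varphi(a)(v)$. Then
\[
\int_X\sum_n2^{-n}\big(a_n(x)-\varphi(a_n)(v)\big)^2\,d\nu_v(x)
=\sum_n2^{-n}\big(\varphi(a_n^2)-\varphi(a_n)^2\big)(v).
\]
Choose a point $x_v$ at which the integrand is at most the integral, and define
a unital homomorphism by $\hat\varphi(a)(v)=a(x_v)$. Averaging over $v$ gives
\[
\sum_n2^{-n}\|\hat\varphi(a_n)-\varphi(a_n)\|_2^2
\le\sum_n2^{-n}\|\varphi(a_n^2)-\varphi(a_n)^2\|_2 .
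\]
The right side tends to zero along $\cF_A$. By linearity and contractivity,
$\hat\varphi(a)\approx\varphi(a)$ for every $a\in A$. So $\hat\varphi$ inherits
(M3), and $\rho_\cS(\hat\varphi\circ\alpha_s,\sigma_s\circ\hat\varphi)\to0$ for
every $s\in G$. Consequently, for any $P$, $\eps$, and $V\in\cH$, the set
\[
W=\{\varphi:\hat\varphi\in V\text{ and }\rho_P(\hat\varphi,\varphi)<\eps/4\}
\]
belongs to $\cF_A$. By \eqref{E-transfer} we have
$\gamma_\eps(W,\rho_P)\le\gamma_{\eps/2}(V,\rho_P)$, and therefore
$h(A)\le h(\cH)$.
\end{proof}

In particular $h_\Sigma(\cS)$ does not depend on $\cS$, which is
\cite[Thm.\ 4.5]{KL11}. Its value is by definition the topological entropy
$h_\Sigma(X,G)$.

\begin{remark}
The proof of Theorem~\ref{T-top} is unchanged if (M4) is imposed on both
filters, since $\hat\varphi$ also inherits (M4). Together with
Theorem~\ref{T-measure}, this shows that the entropy of an invariant measure can
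be computed from homomorphisms, that is, from maps $\{1,\dots,d_i\}\to X$. This
is \cite[Prop.\ 5.4]{KL11}, from which the familiar pseudometric formula is
derived in \cite{KL13}. We will not need it.
\end{remark}

\section{The variational principle}\label{S-variational}

We identify the states on $A=C(X)$ with the weak$^*$ compact space $M(X)$ of
Borel probability measures on $X$, and write $M_G(X)$ for the subset of
$G$-invariant measures. The following is \cite[Thm.\ 6.1]{KL11}.

\begin{theorem}\label{T-variational}
For every continuous action of a countable sofic group $G$ on a compact
metrizable space $X$ and every sofic approximation sequence $\Sigma$,
\[
h_\Sigma(X,G)=\sup_{\mu\in M_G(X)}h_{\Sigma,\mu}(X,G).
\]
In particular, an invariant measure exists whenever $h_\Sigma(X,G)>-\infty$.
\end{theorem}

\begin{proof}
If $\mu\in M_G(X)$, then $A$ is a dense $G$-algebra for $(X,\mu)$, and so
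$h(A,\mu)=h_{\Sigma,\mu}(X,G)$ by Theorem~\ref{T-measure}. If instead
$\mu(\alpha_s(a))\ne\mu(a)$ for some $s$ and $a$, then along $\cF_{A,\mu}$ the
quantity
\[
\zeta(\varphi(\alpha_s(a)))-\zeta(\varphi(a))
=\zeta\big(\varphi(\alpha_s(a))-\sigma_s\varphi(a)\big)
\]
has a nonzero limit by (M4) and the limit zero by (M3). Then $\cF_{A,\mu}$
contains the empty set, and $h(A,\mu)=-\infty$. In view of Theorem~\ref{T-top},
it remains to prove that
\[
h(A)=\sup_{\mu\in M(X)}h(A,\mu).
\]

The inequality $\ge$ holds because $\cF_A\subseteq\cF_{A,\mu}$. For the reverse
inequality, let $t$ be any real number greater than the supremum, and fix $P$
and $\eps$. Every $\mu\in M(X)$ has an open neighbourhood $U_\mu$ for which
there is a $W_\mu\in\cF_A$ with
\[
\gamma_\eps\big(\{\varphi\in W_\mu:\zeta\circ\varphi\in U_\mu\},\rho_P\big)<t .
\]
Finitely many sets $U_{\mu_1},\dots,U_{\mu_k}$ cover $M(X)$. The set
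$W=W_{\mu_1}\cap\dots\cap W_{\mu_k}$ belongs to $\cF_A$ and is covered by the
corresponding $k$ sets of models, so $\gamma_\eps(W,\rho_P)<t$ by \eqref{E-max}.
Hence $h(A)\le t$.
\end{proof}

\end{document}
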